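\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ato}{\Rightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lin}{\mathrm{lin}}

\title{Short proofs for the Serre spectral sequence\\ of a Lie subalgebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two general theorems of M\u{a}rcu\c{t} and Sch\"u{\ss}ler on the Serre spectral sequence of a Lie subalgebroid. Convergence, both for wide subalgebroids and over closed submanifolds, is read off from one pair of inclusions. The first page is obtained from one limit, which rescales the Lie algebroid to the normal bundle of the subalgebroid. We also make precise the sense in which the spectral sequence converges in positive codimension. The convergence is conditional, and an example over $\R^2$ shows that a class can survive to every page without coming from formal cohomology.
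\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The cohomology of a Lie algebroid $A\Ato M$ with values in a representation $V$ includes Chevalley--Eilenberg, de Rham, foliated and Poisson cohomology as special cases. It can seldom be computed directly, and a common remedy is to filter the complex $\Omega^\bullet(A,V)$.

M\u{a}rcu\c{t} and Sch\"u{\ss}ler \cite{MaSc24} attach such a filtration to any Lie subalgebroid $i:L\hookrightarrow A$, with base $N\subset M$. They put
\[
\cI:=\ker\big(i^*:\Omega^\bullet(A)\to\Omega^\bullet(L)\big),\qquad
\cF^p:=\cI^p\wedge\Omega^\bullet(A,V),
\]
where $\cI^p$ is the $p$-th power of the differential ideal $\cI$. The resulting \textbf{Serre spectral sequence} specialises to those of Hochschild--Serre \cite{HoSe53}, Leray--Serre \cite{Ser51} and Mackenzie \cite{Mack05}.

The main theorem of \cite{MaSc24}, Theorem 1.1 there, concerns convergence. In Section~\ref{sec:convergence} we prove it in the following form. Here $E_\infty$ is defined by setting $r=\infty$ in the formula for $E_r$; see \eqref{eq:pages}.

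\begin{theorem}\label{thm:convergence}
Let $L\Ato N$ be a Lie subalgebroid of $A\Ato M$, and let $V$ be a representation of $A$.
\begin{enumerate}
\item If $N=M$, then the filtration is finite, and for all $r>\operatorname{rank}A$
\[E_r^{p,q}=E_\infty^{p,q}\simeq \gr^p\,\rH^{p+q}(A,V).\]
\item If $N$ is closed and embedded, then the Serre spectral sequence is also the spectral sequence of the induced filtration on the formal complex $\mathscr{J}^\infty_N\Omega^\bullet(A,V)$. That filtration is Hausdorff and complete, and
\[E_\infty^{p,q}\simeq \gr^p\,\rH^{p+q}\big(\mathscr{J}^\infty_N\Omega(A,V)\big).\]
\end{enumerate}
\end{theorem}

Their second general result, \cite[Theorem 1.2]{MaSc24}, identifies the first page. We prove it in Section~\ref{sec:first}. Write $\nu$ for the normal bundle of $N$ in $M$, and $L^\circ\subset A^*|_N$ for the annihilator of $L$.

\begin{theorem}\label{thm:first}
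Let $N$ be closed and embedded. The conormal bundle $\nu_L(A)^*\Ato L^\circ$ is a VB-algebroid in a canonical way. For the associated representation up to homotopy of $L$ on $\nu^*\oplus L^\circ$,
\[E_1^{p,q}\simeq \rH\big(L,\wedge^p(\nu^*\oplus L^\circ)\otimes V|_N\big)^q.\]
In particular:
\begin{enumerate}
\item If $N=M$, then $E_1^{p,q}\simeq\rH^q(L,\wedge^pL^\circ\otimes V)$, where $L$ acts on $L^\circ$ by the dual Bott connection.
\item If $N$ is invariant and $L=A|_N$, then $E_1^{p,q}\simeq\rH^{p+q}(A|_N,S^p\nu^*\otimes V|_N)$.
\end{enumerate}
\end{theorem}

In positive codimension the word ``converges'' needs care, and \cite{MaSc24} does not define it. The argument given there shows that the spectral sequence comes from a Hausdorff filtration of the formal complex. Theorem~\ref{thm:convergence} contains this statement and adds completeness, so that the convergence is conditional in the sense of Boardman \cite{Boa99}. One might also ask for strong convergence, where formal cohomology is recovered from the limit of the finite pages. In Section~\ref{sec:example} we show that this reading of the theorem is false in general.

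\begin{theorem}\label{thm:example}
There is a Lie algebroid over $\R^2$, with a Lie subalgebroid over a line, for which each of the following occurs with a suitable representation.
\begin{enumerate}
\item The filtration on formal cohomology is not Hausdorff.
\item Some element of $E_0^{0,0}$ survives to every finite page, but is not the leading term of a formal cocycle.
\end{enumerate}
\end{theorem}

Let us compare our proofs with the original ones. For Theorem~\ref{thm:convergence} we keep one ingredient of \cite{MaSc24}, the degree count \eqref{eq:sandwich}. It replaces both the factorisation theorem for flat functions used in \cite[Lemma 3.4]{MaSc24} and the separate treatment of wide subalgebroids. The Mapping Lemma is not needed either, since the two spectral sequences involved are visibly equal (compare \cite[Exercise 5.4.2]{Weib94}). Borel's lemma enters only for the additional claim of completeness, as it does for formal Poisson cohomology in \cite{Mar12}.

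For Theorem~\ref{thm:first}, the original proof computes $d_0$ from $d_A$ one component at a time, extends the result to higher powers, and imports the VB-algebroid from \cite{MePi21}. We conjugate $d_A$ by a rescaling and take the limit. This constructs the VB-algebroid and identifies $d_0$ for all $p$ and $V$ at once, including the wide case. The tools are known. The rescaling is the deformation to the normal cone of a Lie algebroid \cite{Obs21,Hud25}. Detecting powers of ideals by rescaling is standard in the theory of weightings \cite{Loi26}, and scalar multiplication is used in \cite{MaSc24} for linearisable algebroids. The relation between homogeneous forms and representations up to homotopy is due to \cite{GrMe10}; see also \cite{CaDr17,BGV18}.

\section{Basics on filtrations and VB-algebroids}\label{sec:basics}

We fix notation here, and refer to \cite{Mack05} for Lie algebroids. The anchor is denoted by $\sharp$. We abbreviate $\cC^\bullet:=\Omega^\bullet(A,V)$ and $d:=d_A$, and write $I\subset C^\infty(M)$ for the vanishing ideal of $N$. Thus $I$ is the degree zero part of $\cI$.

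Every vector bundle $E$ is a direct summand of a trivial one. Hence there are finitely many $e_j\in\Gamma(E)$ and $\lambda_j\in\Gamma(E^*)$ with
\begin{equation}\label{eq:dualbasis}
s=\sum\nolimits_j\lambda_j(s)\,e_j\qquad\text{for all }s\in\Gamma(E).
\end{equation}
It follows that sections of a tensor product are finite sums of products of sections. It also follows that $\bigcap_k I^k\Gamma(E)=I^\infty\Gamma(E)$, where $I^\infty:=\bigcap_kI^k$. The \textbf{formal complex} along $N$ is
\[\mathscr{J}^\infty_N\Omega^\bullet(A,V):=\cC^\bullet/I^\infty\cC^\bullet.\]
That $d$ descends to it will be part of the proof of Theorem~\ref{thm:convergence}.

Put $\cF^p=\cC$ for $-\infty\le p\le0$, and $\cF^\infty=\bigcap_p\cF^p$. For $0\le r\le\infty$, the \textbf{pages} of the spectral sequence are
\begin{equation}\label{eq:pages}
E^p_r=\frac{Z^p_r}{Z^{p+1}_{r-1}+B^p_{r-1}},\qquad
Z^p_r=\cF^p\cap d^{-1}(\cF^{p+r}),\qquad B^p_r=\cF^p\cap d(\cF^{p-r}),
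\end{equation}
and $E_r^{p,q}$ is the part of degree $p+q$; see \cite[Section 2.2]{McC01}. The filtration is \textbf{Hausdorff} if $\cF^\infty=0$, and \textbf{complete} if $\cC\to\varprojlim\cC/\cF^p$ is onto. Cohomology is filtered by the images of the spaces $\rH(\cF^p)$, and $\gr^p$ denotes the successive quotients.

Next, let $L\Ato N$ be a Lie algebroid, and let $\pr:\nu\to N$ and $K\to N$ be vector bundles. Consider the double vector bundle $B=\pr^*(L\oplus K)$. Denote by $\sigma a$ the pullback of $a\in\Gamma(L)$. The pullbacks of sections $c\in\Gamma(K)$ are the \textbf{core sections}. The sums of a section $\sigma a$ and a fibrewise linear map $\nu\to K$ are the \textbf{linear sections}; such a sum is said to cover $a$.

A Lie algebroid structure $B\Ato\nu$ is a \textbf{VB-algebroid} over $L$ if the following hold \cite{GrMe10}.
\begin{itemize}
\item The bracket of linear sections covering $a$ and $b$ is linear and covers $[a,b]$.
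\item The bracket of a linear and a core section is core, and core sections commute.
\item The anchor sends linear sections to linear vector fields, over the anchor of $L$, and core sections to fibrewise constant vertical vector fields.
\end{itemize}
Its structure is recorded by a map $\partial:K\to\nu$, $L$-connections on $\nu^*$ and $K$, and a form $\gamma\in\Omega^2(L,\mathrm{Hom}(\nu,K))$:
\[
\sharp c=-\partial c,\qquad \nabla_a\xi=\sharp(\sigma a)\xi,\qquad
\nabla_ac=[\sigma a,c],\qquad \gamma(a,b)=[\sigma a,\sigma b]-\sigma[a,b].
\]
Here $\xi\in\Gamma(\nu^*)$ is viewed as a function on $\nu$. The dual of $B$ over $L$ is a VB-algebroid $B^*\Ato K^*$. Its \textbf{representation up to homotopy} lives on $\nu^*\oplus K^*$, in degrees $-1$ and $0$, and has as components $-\partial^*$, the connections on $\nu^*$ and $K^*$, and $-\gamma^*$ (see \cite{GrMe10}; the signs are those of \cite[Remark 3.16]{MaSc24}).

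Let $W$ be a representation of $L$, and pull it back along $B\to L$. The \textbf{forms of weight $p$} are
\begin{equation}\label{eq:weight}
\cP_p:=\bigoplus_{k=0}^p\Omega\big(L,S^k\nu^*\otimes\wedge^{p-k}K^*\otimes W\big)\ \subset\ \Omega(B,\pr^*W),
\end{equation}
where sections of $S^k\nu^*$ are viewed as polynomial functions on $\nu$. The following dictionary is well known.

\begin{lemma}\label{lem:dictionary}
The space $\cP_p$ is a subcomplex, and $\cP_p^{\,p+\bullet}\simeq\Omega\big(L,\wedge^p(\nu^*\oplus K^*)\otimes W\big)^\bullet$.
\end{lemma}

\begin{proof}
For $p=0$ this holds because $B\to L$ is a Lie algebroid morphism. For $\xi\in\Gamma(\nu^*)$ and $\eta\in\Gamma(K^*)$, the Koszul formula gives $d_B\eta(c,c')=0$ and
\begin{align*}
d_B\xi(\sigma a)&=\nabla_a\xi, & d_B\xi(c)&=-\xi(\partial c),\\
d_B\eta(\sigma a,c)&=(\nabla_a\eta)(c), & d_B\eta(\sigma a,\sigma b)&=-\eta(\gamma(a,b)).
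\end{align*}
This is the case $p=1$ with trivial coefficients. The Leibniz rule then determines $d_B$ on every $\cP_p$. The same rule defines tensor products and exterior powers of representations up to homotopy \cite[Section 4]{AbCr12}, and the shift of degree by one turns graded symmetric powers into graded exterior powers.
\end{proof}

\section{The Serre spectral sequence}

In this section we prove Theorems~\ref{thm:convergence} and~\ref{thm:first}. Three elementary facts about smooth functions are collected in Lemma~\ref{lem:appendix} of the appendix.

\subsection{Convergence}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
In a product of $p$ homogeneous elements of $\cI$ of total degree at most $n$, at least $p-n$ factors are functions, and these lie in $I$. Therefore
\begin{equation}\label{eq:sandwich}
I^p\,\cC^n\ \subset\ \cF^p\cC^n\ \subset\ I^{p-n}\,\cC^n\qquad(p\ge n).
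\end{equation}
Intersecting over $p$ gives $I^\infty\cC=\cF^\infty$, which is an intersection of subcomplexes. So the formal complex is the quotient complex $\cC/\cF^\infty$, and its filtration is Hausdorff.

The numerator and the denominator of $E^p_r$ in \eqref{eq:pages} both contain $\cF^\infty$, and they are the preimages of their counterparts in $\cC/\cF^\infty$. Hence the two complexes have the same pages, for all $r\le\infty$, and the same differentials. In the quotient, $Z^p_\infty$ and $B^p_\infty$ are the cocycles and the coboundaries of filtration $p$. Thus
\[E^p_\infty\simeq\gr^p\,\rH(\cC/\cF^\infty).\]

If $N=M$, then $I=0$, so \eqref{eq:sandwich} gives $\cF^p=0$ for $p>\operatorname{rank}A$. Let $0\le p\le\operatorname{rank}A<r$. Then $\cF^{p+r}=0$ and $\cF^{p-r+1}=\cC$, so $E^p_r=E^p_\infty$. For all other $p$ both spaces vanish.

Finally, \eqref{eq:sandwich} identifies $\varprojlim\cC^n/\cF^p\cC^n$ with $\varprojlim\cC^n/I^k\cC^n$. Completeness is therefore Borel's lemma; see Lemma~\ref{lem:appendix}\,(a) and (c).
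\end{proof}

\begin{remark}
For $r>p$ no differential arrives in position $(p,q)$. The spaces $E_r^{p,q}$ with $r>p$ thus form a decreasing chain containing $E_\infty^{p,q}$. Suppose that each of these chains is eventually constant, for instance because the spectral sequence degenerates or $E_1$ has finite dimensional terms. For a complete Hausdorff filtration, \cite[Theorems 7.1 and 9.2]{Boa99} then give strong convergence: the eventual value is $E^{p,q}_\infty$, and the filtration on cohomology is complete and Hausdorff. We do not use this below.
\end{remark}

\subsection{The first page}\label{sec:first}

Let $N$ be closed and embedded; the case $N=M$ is allowed. By Lemma~\ref{lem:appendix}\,(a), we may replace $M$ by a tubular neighbourhood of $N$. After choosing a complement $A|_N=L\oplus K$, we may then assume that
\[M=\nu,\qquad A=\pr^*(L\oplus K),\qquad V=\pr^*(V|_N),\qquad K^*=L^\circ.\]
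Now $A$ is a vector bundle over $L$, with fibres $\nu\oplus K$. It is therefore identified with $\nu_L(A)$, and carries the scalar multiplication
\[\kappa_t(v,l,k)=(tv,l,tk),\qquad v\in\nu,\ l\in L,\ k\in K.\]
Lift $v\mapsto tv$ to $V$ by $(v,w)\mapsto(tv,w)$. For $t>0$ we obtain invertible pullback operators $\kappa_t^*$ on sections, vector fields and forms. For a form $\omega$, the family $\kappa_t^*\omega$ is smooth also at $t=0$. All limits below are for $t\to0$, in the $C^\infty$-topology.

Define $\cP_p\subset\cC$ by \eqref{eq:weight}, with $W=V|_N$. On this space, $\kappa_t^*$ is multiplication by $t^p$.

\begin{lemma}\label{lem:taylor}
We have $\cF^p=\cP_p\oplus\cF^{p+1}$, and the projection to $\cP_p$ is $\omega\mapsto\lim t^{-p}\kappa_t^*\omega$.
\end{lemma}

\begin{proof}
Put $G=\Gamma(\nu^*)\oplus\Gamma(L^\circ)\subset\cI$. Formula \eqref{eq:hadamard} of the appendix gives $\cC=\cP_0+G\wedge\cC$. With trivial coefficients, this shows that $G$ generates $\cI$, because $i^*$ is injective on $\cP_0$. Hence
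\[\cF^p=G^p\wedge\cC=G^p\wedge\cP_0+G^{p+1}\wedge\cC=\cP_p+\cF^{p+1}.\]
The operator $t^{-p}\kappa_t^*$ is the identity on the first summand, and tends to zero on the second.
\end{proof}

On a section $a=(a_L,a_K)$ of $A$, the rescaling acts by
\[(\kappa_t^*a)(v)=\big(a_L(tv),\,t^{-1}a_K(tv)\big).\]
We say that $a$ has \textbf{order $i$} if $a^{[i]}:=\lim t^{-i}\kappa_t^*a$ exists. Every section has order $-1$, and $a^{[-1]}$ is the core section given by $a|_N$ modulo $L$; in particular $a^{[-2]}=0$. A section has order $0$ precisely when $a|_N\in\Gamma(L)$. In that case $a^{[0]}$ is the linear section $\nu\to\nu_L(A)$ induced by the derivative of $a$. Thus $a^{[-1]}$ and $a^{[0]}$, as sections of $\nu_L(A)$, do not depend on our choices. The same applies to vector fields, with $TN\subset TM$ in place of $L\subset A$.

Since $L$ is a Lie subalgebroid, sections of order $0$ are closed under the bracket, and their anchors are tangent to $N$. So for $i,j\in\{0,-1\}$:
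\begin{equation}\label{eq:orders}
\text{if $a,b$ have orders $i,j$, then $[a,b]$ has order $i+j$ and $\sharp a$ has order $i$.}
\end{equation}

Transport the bracket, the anchor and the representation by $\kappa_t^*$. Call the results $[\cdot,\cdot]_t$, $\sharp_t$ and $\nabla^t$. Their Koszul differential is $d^t=\kappa_t^*\circ d\circ(\kappa_t^*)^{-1}$.

\begin{lemma}\label{lem:limit}
These structures converge to a VB-algebroid structure on $\nu_L(A)\Ato\nu$ over $L$, together with the pullback of the representation $V|_N$ of $L$. The limit is characterised by
\begin{equation}\label{eq:normal}
[a^{[i]},b^{[j]}]_{\lin}=[a,b]^{[i+j]},\qquad \sharp_{\lin}\,a^{[i]}=(\sharp a)^{[i]},
\end{equation}
for all sections $a,b$ of orders $i,j\in\{0,-1\}$.
\end{lemma}

\begin{proof}
Use local frames pulled back from $L$, $K$ and $V|_N$. Their members satisfy $\kappa_t^*a=t^ia$, with $i=0$ for $L$ and $i=-1$ for $K$, and $\kappa_t^*w=w$ for $V$. On them,
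\[[a,b]_t=t^{-i-j}\kappa_t^*[a,b],\qquad \sharp_ta=t^{-i}\kappa_t^*(\sharp a),\qquad \nabla^t_aw=t^{-i}\kappa_t^*(\nabla_aw).\]
The first two expressions converge by \eqref{eq:orders}. The third tends to $\pr^*\big((\nabla_aw)|_N\big)$ if $i=0$, and to $0$ if $i=-1$, which describes the pullback representation. So all structure functions converge, and the Lie algebroid axioms pass to the limit.

For arbitrary $a,b$ of orders $i,j$, take the limit in
\[[t^{-i}\kappa_t^*a,\,t^{-j}\kappa_t^*b]_t=t^{-i-j}\kappa_t^*[a,b],\]
and in the analogous identity for the anchor. This gives \eqref{eq:normal}. The linear sections are exactly the $a^{[0]}$, and the core sections are exactly the $a^{[-1]}$. Hence \eqref{eq:normal} determines the structure and implies the VB-algebroid axioms.
\end{proof}

The relations \eqref{eq:normal} involve no choices. They describe the usual normal VB-algebroid of \cite{MePi21}, which is the one used in \cite{MaSc24}. Its dual is the conormal VB-algebroid $\nu_L(A)^*\Ato L^\circ$.

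\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $d_{\lin}$ be the Koszul differential of the limit in Lemma~\ref{lem:limit}. By Lemma~\ref{lem:taylor}, $E_0^p\simeq\cP_p$, and for $\omega\in\cP_p$
\[d_0\,\omega=\lim t^{-p}\kappa_t^*d\omega=\lim d^t\big(t^{-p}\kappa_t^*\omega\big)=\lim d^t\omega=d_{\lin}\,\omega.\]
Lemma~\ref{lem:dictionary} now gives the formula for $E_1$.

If $N=M$, then $\nu=0$, and only the summand $k=0$ of \eqref{eq:weight} remains. By \eqref{eq:normal}, the connection on $K\simeq A/L$ is $\nabla_ac=[a,c]\bmod L$, the Bott connection.

If $L=A|_N$, then $K=0$, and only the summand $k=p$ remains. By \eqref{eq:normal}, the connection on $\nu^*$ is the conormal representation $\nabla_{a|_N}(df|_N)=d(\mathscr{L}_{\sharp a}f)|_N$, for $f\in I$.
\end{proof}

\section{Failure of strong convergence}\label{sec:example}

In this section we construct an equation that can be solved to every finite order along a line, but not to infinite order. This realises, with smooth functions, the familiar $\varprojlim^1$ obstruction to convergence.

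\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $M=\R^2$, with coordinates $(x,y)$, and let $N=\{y=0\}$. Take $A=M\times\R$ with zero anchor and bracket, and $L=A|_N$. A representation of $A$ is a vector bundle $V$ with an endomorphism $T$. Its complex is $T:\Gamma(V)\to\Gamma(V)$, filtered by $\cF^p=y^p\cC$.

For $n\ge1$ choose pairwise disjoint open intervals $J_n\ni1/n$. Choose functions $\phi_n,\psi_n\in C^\infty(\R)$, compactly supported in $J_n$, with $\phi_n(1/n)=1$ and $\psi_n\phi_n=\phi_n$. By Borel's lemma there are $g,h\in C^\infty(\R^2)$ whose Taylor series along $N$ are
\[g\sim\sum_{n\ge1}\phi_n(x)\,y^n,\qquad h\sim\sum_{n\ge1}n\,\phi_n(x)\,y^{n+1}.\]
They have two properties.
\begin{enumerate}[(i)]
\item The function $u_k=y\sum_{n\le k}n\,\psi_n(x)$ satisfies $gu_k-h\in I^{k+2}$. Indeed, the Taylor series of $gu_k$ consists of the first $k$ terms of that of $h$.
\item There are no smooth $u,v$ with $v|_N=1$ and $gu-hv\in I^\infty$. Indeed, on the line $x=1/n$ this would give $y^nu\sim n\,y^{n+1}v$. Then $\partial_yu(1/n,0)=n$ for all $n$, contradicting continuity at the origin.
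\end{enumerate}

For the first claim, take $V=M\times\R$ and $T=g$. The class of $h$ in the first formal cohomology group is non-zero by (ii). By (i), it is represented by $h-gu_k\in\cF^{k+2}$ for every $k$. So the filtration is not Hausdorff.

For the second claim, take $V=M\times\R^2$ and $T(u,v)=(gu-hv,0)$. By (i), the section $(u_k,1)$ lies in $Z^0_{k+2}$, and it restricts to $(0,1)\in\Gamma(V|_N)=E_0^{0,0}$. Hence $(0,1)$ survives to every finite page. By (ii), it is not the restriction of a formal cocycle.
\end{proof}

\appendix
\section{Appendix}

For completeness, we prove the classical facts used above. A section \textbf{vanishes to order $k$} along $N$ if all its derivatives of order less than $k$ vanish on $N$.

\begin{lemma}\label{lem:appendix}
Let $N\subset M$ be closed and embedded.
\begin{enumerate}[(a)]
\item For $p\le\infty$, the quotient $\cC/\cF^p$ does not change when $M$ is replaced by an open neighbourhood $U$ of $N$.
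\end{enumerate}
Suppose further that $M=\nu$ is a vector bundle over $N$, and let $E=\pr^*W$ be a pullback bundle.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item (Hadamard) The space $I^k\Gamma(E)$ consists of the sections vanishing to order $k$.
\item (Borel) Given $s_k\in I^k\Gamma(E)$ for $k\ge0$, there is $s\in\Gamma(E)$ with $s-\sum_{j<k}s_j\in I^k\Gamma(E)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A form $\omega$ vanishing near $N$ lies in $\cF^\infty$, since $\omega=f^p\omega$ for any $f\in I$ equal to $1$ on its support. Choose $\chi\in C^\infty(M)$, supported in $U$ and equal to $1$ near $N$. Any form $\omega$ over $U$ agrees near $N$ with the global form $\chi\omega$, so restriction is surjective on the quotients.

Suppose next that $\omega|_U$ is a sum of terms $\omega_1\wedge\dots\wedge\omega_p\wedge\eta$, with each $\omega_j$ in the ideal $\cI$ over $U$. Multiplying every factor by $\chi$ shows that $\chi^{p+1}\omega\in\cF^p$, and hence $\omega\in\cF^p$. This proves injectivity for finite $p$, and so also for $p=\infty$.

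(b) Choose $\lambda_j,e_j$ as in \eqref{eq:dualbasis} for the bundle $\nu$. For $v\in\nu_x$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:hadamard}
s(v)=s(0_x)+\sum\nolimits_j\lambda_j(v)\int_0^1(\partial_{e_j}s)(tv)\,dt.
\end{equation}
If $s$ vanishes to order $k\ge1$, the first term is zero and the integrals vanish to order $k-1$. By induction, $s\in I^k\Gamma(E)$. The converse follows from the product rule.

(c) Fix a fibre metric and a compactly supported $\rho\in C^\infty(\R)$ equal to $1$ near $0$. Put $\rho_\varepsilon(v)=\rho(|v|^2/\varepsilon^2)$. On compact sets, the derivatives of $\rho_\varepsilon s_k$ of order $j<k$ are $O(\varepsilon^{k-j})$. For $k\ge1$ choose $\varepsilon_k$ such that $\rho_{\varepsilon_k}s_k$ has $C^{k-1}$-norm at most $2^{-k}$ on the $k$-th set of a compact exhaustion of $M$. Then $s=s_0+\sum_{k\ge1}\rho_{\varepsilon_k}s_k$ converges in the $C^\infty$-topology, and $s-\sum_{j<k}s_j$ vanishes to order $k$. Now apply (b).
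\end{proof}

\end{document}
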